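\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
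\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Graph subspaces without spectral separation]
{On the existence of invariant graph subspaces without spectral separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an existence theorem for reducing graph subspaces of self-adjoint $2\times2$
operator matrices $A+V$ that requires neither separated spectra of the diagonal entries
nor a small off-diagonal part. If the spectrum of $A$ is discrete and every interval of
length $\norm V$ contains at most $N$ eigenvalues, then the operator Riccati equation has
a strong solution of norm at most $CN^8$. For diagonal parts whose eigenvalues have
bounded multiplicities, a bound on the density of the spectrum is also necessary for
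solvability with all decompositions and all couplings. The subspace is spanned by
eigenvectors chosen by means of a determinantal point process. The same argument shows
that every sufficiently localized frame indexed by points of the real line contains a
Riesz basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=\cH_0\oplus\cH_1$ be a separable complex Hilbert space. This paper deals with
self-adjoint operator matrices
\begin{equation}\label{eq:B}
 B=\begin{pmatrix}A_0&W^*\\ W&A_1\end{pmatrix}
  =\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix}+\begin{pmatrix}0&W^*\\W&0\end{pmatrix}=:A+V,
\end{equation}
where $A_0$ and $A_1$ are self-adjoint, possibly unbounded, and $W$ is bounded, except in
Section \ref{sec:rel}. By a \emph{reducing graph subspace} for $B$ we mean a subspace
\[
 \cG(\cH_0,X)=\{f\oplus Xf\mid f\in\cH_0\},\qquad X\colon\cH_0\to\cH_1\ \text{bounded},
\]
whose orthogonal projection commutes with $B$.

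Such a subspace suffices to block diagonalize $B$. Makarov, Schmitz, and Seelmann
\cite[Theorem 1 and Section 5]{MSS} proved the following. If $V$ has $A$-bound $0$ and
$\cG(\cH_0,X)$ reduces $B$, then $X$ maps $\Dom(A_0)$ into $\Dom(A_1)$ and is a
\emph{strong solution} to the Riccati equation, that is,
\begin{equation}\label{eq:Ric}
 A_1Xf-XA_0f-XW^*Xf+Wf=0\quad\text{for}\quad f\in\Dom(A_0).
\end{equation}
Moreover, one has the operator identity
\begin{equation}\label{eq:diag}
 (I+Y)^{-1}B(I+Y)=\begin{pmatrix}A_0+W^*X&0\\0&A_1-WX^*\end{pmatrix},
 \qquad Y=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix}.
\end{equation}
This leaves the question of when the subspace exists. It may fail to exist even for
bounded $B$, see \cite{KMM03}.

The general existence theorems for \eqref{eq:B} are of two kinds. In the first, the
spectrum of $A_0$ lies on one side of the spectrum of $A_1$, and $V$ may be large
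\cite{DK70,AL95,ALT01,KMM04}. In the second, the two spectra have a distance $d>0$, and
$V$ is small compared with $d$. For instance, $\norm V<d/\pi$ suffices \cite{AMM03}, and
so does $\norm V<0.694\,d$ \cite{See16}; more is known if one spectrum lies in a gap of
the other \cite{KMM05}. See \cite{BM26} for a recent survey. For Hamiltonian operator
matrices, invariant graphs spanned by eigenvectors are constructed in \cite{W11}, where
sign conditions on the entries play the role of the separation. In finite dimensions a
solution always exists: a submatrix of maximal volume in the matrix of eigenvectors gives
$\norm X^2\le\dim\cH_0\cdot\dim\cH_1$, cf.\ \cite{GTZ97}. This bound does not survive the
passage to infinite dimensions. We know of no general existence theorem for infinitely
many interlacing eigenvalues and large coupling.

Our main result is such a theorem. For a self-adjoint operator $A$ with spectral measure
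$\EE_A$, put
\[
 N_A(r):=\sup_{t\in\R}\,\dim\Ran\EE_A\bigl([t,t+r)\bigr),\qquad r>0.
\]
We say that $A$ has \emph{bounded spectral density} if $N_A(r)$ is finite for one, hence
for every, $r>0$. Regular self-adjoint ordinary differential operators and the
one-dimensional harmonic oscillator are examples.

\begin{introtheorem}\label{thm:main}
 Let $B$ be as in \eqref{eq:B} with bounded $V\ne0$, and suppose that $A$ has bounded
 spectral density. Then $B$ has a reducing graph subspace $\cG(\cH_0,X)$ with
 \[
  \norm X\le C\,N_A(\norm V)^8,
 \]
 where $C$ is an absolute constant. In particular, $X$ is a strong solution to
 \eqref{eq:Ric}, and $B$ admits the block diagonalization \eqref{eq:diag}.
\end{introtheorem}

Here the eigenvalues of $A_0$ and $A_1$ may interlace in any way, and they may coincide.
The norm of $V$ is arbitrary, and the spectrum of $B$ need not have any large gaps. The
second result shows that the density condition cannot be relaxed.

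\begin{introtheorem}\label{thm:iff}
 Let $A$ be a self-adjoint operator on $\cH$ whose eigenvalues, if any, have uniformly
 bounded multiplicities. Then the following are equivalent:
 \begin{itemize}
  \item[i)] $A$ has bounded spectral density;
  \item[ii)] for every decomposition $\cH=\cH_0\oplus\cH_1$ that reduces $A$ and every
   bounded $W$, the operator $A+V$ has a reducing graph subspace;
  \item[iii)] there is $\varepsilon>0$ such that the statement in ii) holds whenever
   $\norm W<\varepsilon$.
 \end{itemize}
\end{introtheorem}

We do not classify diagonal parts with unbounded multiplicities, and we do not expect the
exponent $8$ to be optimal. Proposition \ref{prop:lower} shows that it cannot be lowered
below $\log_32=0.63\ldots$

Let us describe the proof of Theorem \ref{thm:main}. The task is to select a set $S$ of
eigenvectors of $B$ whose span is a graph over $\cH_0$. In the eigenbasis of $B$, the
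projection onto $\cH_0$ couples parts of the spectrum at distance $R$ with strength at
most of order $1/R$. It therefore suffices to find $S$ such that a certain matrix has an
inverse of norm much smaller than $R$ on every spectral window of length $R$. Counting
dimensions gives only a bound of order $R$. To improve on this, we draw $S$ from the
determinantal process associated with $\cH_0$. The entries of the inverse are then
controlled by the probability of removing one point of $S$, adding one, or moving one.
Slowly varying linear statistics of $S$ have small variance, and they detect most such
changes. This gives the required gain on one window with high probability. An induction in
the style of the local lemma then makes all windows good simultaneously.

Several ingredients are taken from other fields. The view of a determinantal process as a
random basis is due to Lyons \cite{Lyo03}; for its use in bounding inverses of submatrices
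see \cite{AB13}. Detecting single points by linear statistics of small variance is the
rigidity method of Ghosh and Peres \cite{GP17}. The induction goes back to Erd\H os and
Lov\'asz \cite{EL75}, and the passage from windows to the whole space is a form of IMS
localization \cite{CFKS87}.

The paper is organized as follows.

Section \ref{sec:prelim} contains the facts on graph subspaces and determinantal
distributions that we need. Section \ref{sec:select} proves a selection theorem for
projections, which is the core of the paper.

In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and a corollary on frames.
Theorem \ref{thm:iff} is proved in Section \ref{sec:iff}.

Section \ref{sec:rel} extends the existence result to a class of unbounded off-diagonal
parts, and Section \ref{sec:example} gives the lower bound for the exponent.

Concerning notation, $P$ is the orthogonal projection onto $\cH_0$ whenever an operator
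matrix is considered, and $P^\perp=I-P$. For a matrix $M$ and index sets $F,F'$, we write
$M_{FF'}$ for the corresponding submatrix and put $M_F:=M_{FF}$. Functions on the index
set are identified with diagonal matrices, and $1_F$ is the indicator of $F$. Once a
subset $S$ of the index set is given, $T$ denotes its complement. The symbol $\triangle$
stands for the symmetric difference.

\section{Graph subspaces and determinantal distributions}\label{sec:prelim}

The facts in this section are elementary and essentially well known. We include the proofs
for completeness.

\begin{lemma}\label{lem:graph}
 Let $P$ and $Q$ be orthogonal projections such that $H=P+Q-I$ has a bounded inverse. Then
 $P$ maps $\Ran Q$ isomorphically onto $\Ran P$, and $\Ran Q=\cG(\Ran P,X)$ with
 $\norm X\le\norm{H^{-1}}$.
\end{lemma}

\begin{proof}
 One has $HQ=PQ=PH$. Hence $H$ maps $\Ran Q$ onto $\Ran P$ and agrees with $P$ on
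 $\Ran Q$. In particular, $\norm x\le\norm{H^{-1}}\norm{Px}$ for $x\in\Ran Q$.
\end{proof}

For a Hermitian matrix $M$ indexed by a finite set $\Omega$ and for $S\subset\Omega$, put
\[
 p_M(S):=(-1)^{|T|}\det(M-1_T).
\]
We call $M$ a \emph{kernel} if $p_M(S)\ge0$ for all $S$.

\begin{lemma}\label{lem:dpp}
 Every $M$ with $0\le M\le I$ is a kernel. For every kernel $M$ the following hold.
 \begin{itemize}
  \item[(a)] $p_M$ is a probability distribution. If $S$ has this distribution and
   $F\subset\Omega$, then $S\cap F$ has the distribution $p_{M_F}$.
  \item[(b)] For $f\colon\Omega\to\R$ one has
   $\Var\sum_{i\in S}f_i=\tr(f^2M)-\tr(fMfM)$.
  \item[(c)] Let $\Pi,J\subset\Omega$ be disjoint. Conditionally on a value of $S\cap\Pi$
   for which $(M-1_T)_\Pi$ is invertible, $S\cap J$ has the distribution given by the
   kernel
   \[
    M_J-M_{J\Pi}\bigl((M-1_T)_\Pi\bigr)^{-1}M_{\Pi J}.
   \]
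 \end{itemize}
\end{lemma}

\begin{proof}
 If $0<M<I$, then $M-1_T$ is positive definite on $\C^S$ and negative definite on $\C^T$.
 It thus has exactly $|T|$ negative eigenvalues, and $p_M(S)>0$. The case $0\le M\le I$
 follows by continuity.

 The determinant is affine in each diagonal entry. Hence, for $i\notin S$,
 \[
  p_M(S)+p_M(S\cup\{i\})=p_{M_{\Omega\setminus\{i\}}}(S),
 \]
 and iteration gives (a). In particular, $\PP(i\in S)=M_{ii}$ and
 $\PP(i,j\in S)=M_{ii}M_{jj}-|M_{ij}|^2$ for $i\ne j$, which gives (b). Part (c) follows
 from (a) with $F=\Pi\cup J$ and the Schur formula for the determinant.
\end{proof}

The next lemma bounds an inverse matrix by the probabilities of neighbouring sets.

\begin{lemma}\label{lem:flip}
 Let $M$ be a kernel, $p=p_M$, and $p(S)>0$. Then $G=(M-1_T)^{-1}$ satisfies
 \[
  \norm G\le1+\sum_{i\in\Omega}\frac{p(S\triangle\{i\})}{p(S)}
  +\Bigl(\sum_{i\ne j}\frac{p(S\triangle\{i,j\})}{p(S)}\Bigr)^{1/2}.
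 \]
\end{lemma}

\begin{proof}
 Put $\sigma=1_S-1_T$. Replacing $S$ by $S\triangle F$ changes $M-1_T$ by $-\sigma1_F$.
 Therefore
 \[
  \frac{p(S\triangle F)}{p(S)}=(-1)^{|F|}\det(I-\sigma G)_F=\det(\sigma G-I)_F .
 \]
 For $F=\{i\}$ this gives $r_i:=p(S\triangle\{i\})/p(S)=\sigma_iG_{ii}-1\ge0$. For
 $F=\{i,j\}$ it gives
 \[
  0\le\frac{p(S\triangle\{i,j\})}{p(S)}=r_ir_j-\sigma_i\sigma_j|G_{ij}|^2 .
 \]
 Thus the entries of $G_S-I$ and of $G_T+I$ are at most $\sqrt{r_ir_j}$ in modulus, so
 both matrices have Hilbert--Schmidt norm at most $\sum_ir_i$. For $i\in S$ and $j\in T$
 one obtains $|G_{ij}|^2\le p(S\triangle\{i,j\})/p(S)$. The claim follows from
 $\norm G\le\max\{\norm{G_S},\norm{G_T}\}+\norm{G_{ST}}$.
\end{proof}

\section{A selection theorem for projections}\label{sec:select}

Throughout this section we work in the following setting.

\begin{hypothesis}\label{hyp}
 Let $\cE$ be a countable set, $N\in\N$, and let $(\lambda_i)_{i\in\cE}$ be real numbers
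 such that every interval $[t,t+1)$ contains $\lambda_i$ for at most $N$ indices $i$. Let
 $P$ be an orthogonal projection on $\ell^2(\cE)$ such that the matrix
 $\bigl((\lambda_i-\lambda_j)P_{ij}\bigr)$ defines an operator $D$ with $\norm D\le1$.
\end{hypothesis}

For $S\subset\cE$ we write $H:=P-1_T=P+1_S-I$.

\begin{theorem}\label{thm:select}
 Assume Hypothesis \ref{hyp}. Then there is $S\subset\cE$ such that $H$ is invertible and
 $\norm{H^{-1}}\le CN^8$, with an absolute constant $C$.
\end{theorem}

We first record in which sense $P$ is local. Let $\Lambda=\diag(\lambda_i)$, and fix a
real function $\chi\in C_c^\infty((-1,1))$ with $\sum_{m\in\Z}\chi(t-m)^2=1$ for all $t$.

\begin{lemma}\label{lem:local}
 Assume Hypothesis \ref{hyp}, and let $R>0$.
 \begin{itemize}
  \item[(a)] $\sum_j(\lambda_i-\lambda_j)^2|P_{ij}|^2\le1$ for every $i$.
  \item[(b)] If $\lambda_i\le t$ on $\Pi$ and $\lambda_j\ge t+R$ on $J$, then
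   $\norm{P_{J\Pi}}\le1/R$.
  \item[(c)] With $\chi_m:=\chi(\Lambda/R-m)$ and a constant $C_0$ depending only on
   $\chi$,
   \[
    \sum_{m\in\Z}\norm{[\chi_m,P]u}^2\le C_0^2R^{-2}\norm u^2
    \quad\text{for}\quad u\in\ell^2(\cE).
   \]
 \end{itemize}
\end{lemma}

\begin{proof}
 In (a), the left-hand side is the squared norm of a row of $D$. Part (b) follows from
 the identity
 \[
  P_{J\Pi}=\int_0^\infty e^{-s(\Lambda_J-t)}D_{J\Pi}\,e^{s(\Lambda_\Pi-t)}\,ds,
 \]
 which is checked entrywise. In the same way,
 $e^{is\Lambda}Pe^{-is\Lambda}-P=i\int_0^se^{ir\Lambda}De^{-ir\Lambda}\,dr$, so that
 $\norm{[e^{is\Lambda},P]}\le|s|$. Write $\chi(t)=\int\hat\chi(s)e^{ist}\,ds$ and put
 $g(s)=\hat\chi(s)[e^{is\Lambda/R},P]u$. Then
 \[
  [\chi_m,P]u=\int_0^{2\pi}e^{-ism}\sum_{k\in\Z}g(s+2\pi k)\,ds,
  \qquad\norm{g(s)}\le|s\hat\chi(s)|\,\frac{\norm u}R .
 \]
 Since $\hat\chi$ decays rapidly, Parseval's identity yields (c).
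\end{proof}

Fix an integer $c$ with
\begin{equation}\label{eq:c}
 c\ge2C_0\quad\text{and}\quad\frac{216}c+\frac{500}{\sqrt c}\le\frac18,
\end{equation}
and put
\begin{equation}\label{eq:param}
 \ell:=c^4N^5,\qquad R:=c^7N^9,\qquad\kappa:=c^6N^8=\frac R{cN}.
\end{equation}
Define the \emph{blocks} $I_m:=\{i\mid mR\le\lambda_i<(m+1)R\}$ and the \emph{windows}
$J_m:=I_{m-1}\cup I_m$. Given $S$, a window $J$ is called \emph{good} if
\[
 \norm u\le\kappa\norm{H_Ju}\quad\text{for all}\quad u\in\ell^2(J).
\]
This property depends only on $S\cap J$.

\begin{lemma}\label{lem:glue}
 Let $\Pi=I_a\cup\dots\cup I_b$ with $a<b$, and suppose that $J_{a+1},\dots,J_b$ are good.
 Then $H_\Pi$ is invertible and $\norm{H_\Pi^{-1}}\le2\kappa$. The same holds for
 $\Pi=\cE$ if all windows are good.
\end{lemma}

\begin{proof}
 Let $u\in\ell^2(\Pi)$. The vector $\chi_mu$ is supported in $J_m\cap\Pi$, hence in a good
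 window $J\subset\Pi$; for $m=a$ take $J=J_{a+1}$, and for $m=b+1$ take $J=J_b$. Since
 $\chi_m$ commutes with $1_T$,
 \[
  \norm{\chi_mu}\le\kappa\norm{H_J\chi_mu}\le\kappa\norm{H_\Pi\chi_mu}
  \le\kappa\bigl(\norm{\chi_mH_\Pi u}+\norm{[\chi_m,P]u}\bigr).
 \]
 Taking $\ell^2$-norms in $m$ and using Lemma \ref{lem:local}\,(c), we obtain
 \[
  \norm u\le\kappa\norm{H_\Pi u}+C_0\kappa R^{-1}\norm u .
 \]
 Here $C_0\kappa/R\le1/2$ by \eqref{eq:c}. As $H_\Pi$ is self-adjoint, the claim follows.
\end{proof}

The following proposition is the main step. It allows for a small perturbation of the
kernel, which will arise from conditioning on other windows.

\begin{proposition}\label{prop:window}
 Let $J$ be a window, and let $M$ be a kernel on $J$ with
 $\norm{M-P_J}\le\eta:=2\kappa R^{-2}$. If $S\subset J$ has the distribution $p=p_M$, then
 $J$ is good with probability at least $7/8$.
\end{proposition}

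\begin{proof}
 After a translation, $J=\{i\mid0\le\lambda_i<2R\}$. It has $n\le2NR$ elements. Divide it
 into the $q=2R/\ell=2c^3N^4$ cells
 \[
  Z_\nu=\{i\mid\nu\ell\le\lambda_i<(\nu+1)\ell\},\qquad0\le\nu\le q-1,
 \]
 each with at most $N\ell$ elements. The cells with $1\le\nu\le q-2$ are called inner.

 \emph{Step 1. Linear statistics.} For an inner cell $Z_\nu$ define $f$ on $\cE$ by
 \[
  f_i=\max\bigl\{0,\,1-\ell^{-1}\operatorname{dist}(\lambda_i,[\nu\ell,(\nu+1)\ell])\bigr\},
 \]
 and put $F_\nu(S)=\sum_{i\in S}f_i$. Then $f=1$ on $Z_\nu$, and $f$ vanishes outside
 $Z_{\nu-1}\cup Z_\nu\cup Z_{\nu+1}\subset J$. In particular, $f$ has rank at most
 $3N\ell$. By $P^2=P$ and Lemma \ref{lem:local}\,(a),
 \begin{align*}
  \tr(f^2P_J)-\tr(fP_JfP_J)&=\frac12\sum_{i,j\in\cE}(f_i-f_j)^2|P_{ij}|^2\\
  &\le\sum_{i\colon f_i\ne0}\ \sum_{j\in\cE}\frac{(\lambda_i-\lambda_j)^2}{\ell^2}|P_{ij}|^2
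  \le\frac{3N}\ell .
 \end{align*}
 Replacing $P_J$ by $M$ changes the left-hand side by at most
 $3N\ell(3\eta+\eta^2)\le12N\ell\eta$. By Lemma \ref{lem:dpp}\,(b) and \eqref{eq:param},
 \[
  \Var F_\nu\le\frac{3N}\ell+\frac{24N\ell\kappa}{R^2}=27c^{-4}N^{-4}=:v .
 \]
 Chebyshev's inequality now gives
 \begin{equation}\label{eq:cheb}
  \PP\bigl(|F_\nu-\mathbb EF_\nu|\ge\tfrac12\bigr)\le4v .
 \end{equation}
 Let $\cT$ be the family of all $S$ with $|F_\nu(S)-\mathbb EF_\nu|<1/2$ for all inner
 cells. Then
 \begin{equation}\label{eq:typical}
  \PP(S\notin\cT)\le4qv=216/c .
 \end{equation}

 \emph{Step 2. Most neighbours of a set in $\cT$ are unlikely.} For $F\subset J$ put
 \[
  \pi(F):=\sum_{S\in\cT}p(S\triangle F).
 \]
 Since $S\mapsto S\triangle F$ is injective, one always has $\pi(F)\le1$. Suppose that $i$
 lies in an inner cell $Z_\nu$, and that either $F=\{i\}$, or $F=\{i,j\}$ with
 $j\notin Z_{\nu-1}\cup Z_\nu\cup Z_{\nu+1}$. Then $|F_\nu(S\triangle F)-F_\nu(S)|=1$.
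 For $S\in\cT$, the set $S\triangle F$ therefore belongs to the event in \eqref{eq:cheb},
 and so $\pi(F)\le4v$. This covers all but at most $2N\ell$ indices $i$, and all but at
 most $5N\ell n$ ordered pairs $(i,j)$. Consequently,
 \[
  \sum_i\pi(\{i\})\le2N\ell+4vn,\qquad\sum_{i\ne j}\pi(\{i,j\})\le5N\ell n+4vn^2 .
 \]

 \emph{Step 3. The inverse.} Almost surely $p(S)>0$, so that $G=(M-1_T)^{-1}$ exists. By
 Lemma \ref{lem:flip}, Step 2, the Cauchy--Schwarz inequality, and $n\le2c^7N^{10}$,
 \begin{align*}
  \mathbb E\bigl[1_\cT\norm G\bigr]&\le1+2N\ell+4vn+(5N\ell n+4vn^2)^{1/2}\\
  &\le1+(2c^4+216c^3)N^6+(10c^{11}+432c^{10})^{1/2}N^8\le\frac{250\,\kappa}{\sqrt c}.
 \end{align*}
 By Markov's inequality, \eqref{eq:typical}, and \eqref{eq:c}, one has
 $\norm G\le\kappa/2$ with probability at least $7/8$. In that case
 $\eta\norm G\le\kappa^2/R^2\le1/2$. A Neumann series then shows that
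 $H_J=(M-1_T)+(P_J-M)$ has an inverse of norm at most $\kappa$.
\end{proof}

We can now prove the selection theorem.

\begin{proof}[Proof of Theorem \ref{thm:select}]
 We first show that any finite number of consecutive windows can be made good
 simultaneously. After a translation, these are $J_1,\dots,J_L$. Let
 $\Omega=I_0\cup\dots\cup I_L$, and let $S\subset\Omega$ have the distribution
 $p_{P_\Omega}$. Denote by $\cA_m$ the event that $J_1,\dots,J_m$ are good; for $m\le0$
 this is the sure event. We claim that
 \begin{equation}\label{eq:lll}
  \PP\bigl(\cA_{m-3}\cap\{J_m\text{ is not good}\}\bigr)\le\tfrac18\,\PP(\cA_{m-3}),
  \qquad1\le m\le L.
 \end{equation}

 For $m\le3$ this is Proposition \ref{prop:window} with $M=P_{J_m}$. For $m\ge4$, the
 event $\cA_{m-3}$ depends only on $S\cap\Pi$, where $\Pi=I_0\cup\dots\cup I_{m-3}$.
 Condition on a value of $S\cap\Pi$ for which it occurs. Then
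 $\norm{H_\Pi^{-1}}\le2\kappa$ by Lemma \ref{lem:glue}. By Lemma \ref{lem:dpp}\,(c), the
 conditional distribution of $S\cap J_m$ has the kernel
 \[
  M=P_{J_m}-P_{J_m\Pi}H_\Pi^{-1}P_{\Pi J_m}.
 \]
 The block $I_{m-2}$ lies between $\Pi$ and $J_m$, so Lemma \ref{lem:local}\,(b) yields
 $\norm{M-P_{J_m}}\le2\kappa R^{-2}$. Proposition \ref{prop:window} now gives
 \eqref{eq:lll}.

 Since $\cA_{m-1}\subset\cA_{m-3}$, it follows that
 \[
  \PP(\cA_m)\ge\PP(\cA_{m-1})-\tfrac18\PP(\cA_{m-3}).
 \]
 By induction, $\PP(\cA_m)\ge\frac12\PP(\cA_{m-1})$ for all $m\le L$. Indeed, the two
 preceding instances of this inequality give $\PP(\cA_{m-3})\le4\PP(\cA_{m-1})$. Hence
 $\PP(\cA_L)>0$.

 The goodness of a window depends on finitely many indices. By compactness of
 $\{0,1\}^\cE$, there is therefore $S\subset\cE$ for which all windows are good. Lemma
 \ref{lem:glue} shows that $\norm{H^{-1}}\le2c^6N^8$.
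\end{proof}

\section{The proof of Theorem \ref{thm:main}. Block diagonalization}\label{sec:main}

It remains to verify Hypothesis \ref{hyp} in an eigenbasis of $B$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Dividing $B$ by $\norm V$, we may assume that $\norm V=1$. Let $[\mu-\rho,\mu+\rho]$ be
 a compact interval. Every $x\in\Ran\EE_B([\mu-\rho,\mu+\rho])$ satisfies
 $\norm{(A-\mu)x}\le(\rho+1)\norm x$. Hence no such $x\ne0$ is orthogonal to
 $\Ran\EE_A([\mu-\rho-1,\mu+\rho+1])$. It follows that $N_B(1)\le3N_A(1)$. In particular,
 $B$ has an orthonormal basis of eigenvectors $e_i$ with eigenvalues $\lambda_i$.

 The projection $P$ leaves $\Dom(B)=\Dom(A)$ invariant and commutes with $A$. Since $V$ is
 off-diagonal,
 \begin{equation}\label{eq:comm}
  BP-PB=V(P-P^\perp)\quad\text{on}\quad\Dom(B).
 \end{equation}
 The matrix of the left-hand side is $\bigl((\lambda_i-\lambda_j)P_{ij}\bigr)$, and the
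 right-hand side has norm $1$. Thus Hypothesis \ref{hyp} holds with $N=3N_A(1)$.

 Let $S$ be as in Theorem \ref{thm:select}. The closed span of the $e_i$, $i\in S$,
 reduces $B$. By Lemma \ref{lem:graph} it equals $\cG(\cH_0,X)$, with
 $\norm X\le C(3N_A(1))^8$. The statements on \eqref{eq:Ric} and \eqref{eq:diag} follow
 from the result of \cite{MSS} quoted in the introduction.
\end{proof}

\begin{remark}\label{rem:lyons}
 If $X$ is only required to be closed and densely defined, no density condition is needed:
 it suffices that $B$ has an orthonormal basis of eigenvectors $e_i$. Indeed, a theorem of
 Lyons \cite[Theorem 7.11]{Lyo03} states that the vectors $Pe_i$, $i\in S$, almost surely
 span a dense subspace of $\Ran P$ if $S$ is drawn from the determinantal process with
 kernel $P$. The complement $T$ is the process with kernel $P^\perp$, so the vectors
 $P^\perp e_i$, $i\in T$, span a dense subspace of $\cH_1$. Thus $\ell^2(S)$ meets $\cH_1$
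 only in $0$, and $P\ell^2(S)$ is dense in $\cH_0$. The content of Theorem \ref{thm:main}
 is the boundedness of $X$, on which \eqref{eq:diag} depends.
\end{remark}

Theorem \ref{thm:select} also has a consequence in frame theory. Frames need not contain a
Riesz basis, not even frames of exponentials on an interval \cite{Sei95}. For localized
frames, subframes of density arbitrarily close to the critical one were obtained in
\cite{BCL11}. In dimension one we obtain a basis.

\begin{corollary}\label{cor:frames}
 Let $(\lambda_i)$ be as in Hypothesis \ref{hyp}, and let $(f_i)$ be a frame for a Hilbert
 space with Gram matrix $\Gamma$. If $\bigl((\lambda_i-\lambda_j)\Gamma_{ij}\bigr)$
 defines a bounded operator, then $(f_i)$ contains a Riesz basis. This is the case if
 $|\Gamma_{ij}|\le C(1+|\lambda_i-\lambda_j|)^{-s}$ for some $s>2$.
\end{corollary}

\begin{proof}
 The spectrum of $\Gamma$ lies in $\{0\}\cup[a,b]$ with $a>0$. The projection $P$ onto
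 $\Ran\Gamma$ is therefore a contour integral of the resolvent. By hypothesis,
 $t\mapsto e^{it\Lambda}\Gamma e^{-it\Lambda}$ is Lipschitz continuous in norm, and hence
 so is $t\mapsto e^{it\Lambda}Pe^{-it\Lambda}$. Differentiating the entries at $t=0$ and
 rescaling the $\lambda_i$, we obtain Hypothesis \ref{hyp} with some $N$. By Theorem
 \ref{thm:select} and Lemma \ref{lem:graph}, $P$ maps some $\ell^2(S)$ isomorphically onto
 $\Ran P$. The synthesis operator maps $\Ran P$ isomorphically onto the whole space and
 sends $Pe_i$ to $f_i$. So $(f_i)_{i\in S}$ is a Riesz basis. The last assertion follows
 from the Schur test.
\end{proof}

\section{The proof of Theorem \ref{thm:iff}. Clusters of spectrum}\label{sec:iff}

The obstruction comes from the following lemma. It says that in any sufficiently large
cluster of eigenvalues, one can be coupled to the others so that it is spread over many
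eigenvectors.

\begin{lemma}\label{lem:cluster}
 For every $\delta\in(0,1/4]$ there is $n(\delta)\in\N$ with the following property. Every
 set $E$ of $n(\delta)$ real numbers contains distinct points $a,b_1,\dots,b_m$ such that,
 for some $w\in\R^m$ with $\norm w\le2\diam E$, the matrix
 \[
  M=\begin{pmatrix}\diag(b_1,\dots,b_m)&w\\ w^{\mathsf T}&a\end{pmatrix}
 \]
 has simple eigenvalues, all within distance $\diam E$ of $E$, and the last coordinate of
 each normalized eigenvector has squared modulus at most $2\delta$.
\end{lemma}

\begin{proof}
 Let $r\in\N$ and $|E|\ge2\cdot4^{2r}$. By the pigeonhole principle there are sets
 $E=E_1\supset\dots\supset E_{2r}$ with $|E_{k+1}|\ge|E_k|/4$ and
 $\diam E_{k+1}\le\frac14\diam E_k$. Move the origin to a point of $E_{2r}$, and choose
 $y_k\in E_k$ with $|y_k|\ge\frac12\diam E_k>0$. Then $|y_{k+1}|\le|y_k|/2$, and $r$ of
 the $y_k$ have the same sign. After a reflection, $E$ thus contains $0$ and $r$ positive
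 numbers, each at least twice the preceding one.

 Choose $m$ with $(1+\delta)^{1-m}\le\delta$. If $r$ is large enough in terms of $\delta$,
 we can select from these numbers $b_1<\dots<b_{m-1}<a<b_m$ with $a\le\delta b_m$. Put
 $\eta_k=\delta$ for $k<m$, and define $\eta_m$ by $\sum_k\eta_kb_k=a$. Since
 $\sum_{k<m}b_k<a$, one has $0<\eta_m\le\delta$. Put $t_0=0$ and $t_k=(1+\eta_k)b_k$. Then
 $t_0<b_1<t_1<\dots<b_m<t_m$. Because of this interlacing and $\sum t_k-\sum b_k=a$, there
 is $w\in\R^m$ with
 \[
  \frac{\prod_{k=0}^m(z-t_k)}{\prod_{k=1}^m(z-b_k)}=z-a-\sum_{k=1}^m\frac{w_k^2}{z-b_k}.
 \]
 The reciprocal of this function is the last diagonal entry of $(z-M)^{-1}$. Hence $M$ has
 the eigenvalues $t_0,\dots,t_m$, and $\norm w\le t_m\le2\diam E$. The squared last
 coordinates of the eigenvectors are the residues
 \[
  \nu_0=\prod_{k=1}^m(1+\eta_k)^{-1}\le\delta,\qquad
  \nu_k=\frac{t_k-b_k}{t_k}\prod_{l\ge1,\ l\ne k}\frac{t_k-b_l}{t_k-t_l}\quad(k\ge1).
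 \]
 The factors with $l>k$ lie in $(0,1)$. For $l<k$ one has $t_k-t_l\ge\frac38b_k$, so the
 factor is at most $1+\frac83\delta b_l/b_k$. As $\sum_{l<k}b_l\le b_k$, this gives
 $\nu_k\le\delta e^{8\delta/3}\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
 Theorem \ref{thm:main} gives i) $\Rightarrow$ ii), and ii) $\Rightarrow$ iii) is trivial.
 Suppose that i) fails, and let $\varepsilon>0$. Since the multiplicities are bounded,
 either unit intervals contain arbitrarily many distinct eigenvalues of $A$, or $A$ has a
 nontrivial continuous part. Fix $\delta_j\in(0,1/4]$ with $\delta_j\to0$.

 In both cases we construct a decomposition and an off-diagonal $V$ with
 $\norm V<\varepsilon$, and we assume that $\cG=\cG(\cH_0,X)$ reduces $B=A+V$. Then
 $\cG^\perp=\{-X^*g\oplus g\mid g\in\cH_1\}$ reduces $B$ as well, and
 \begin{equation}\label{eq:lowerangle}
  \norm{P^\perp x}^2\ge\gamma\norm x^2\quad\text{for}\quad x\in\cG^\perp,
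  \qquad\gamma:=(1+\norm X^2)^{-1}.
 \end{equation}
 We let $j_0$ be such that $3\delta_j<\gamma$ for $j>j_0$.

 \emph{Case 1: clusters of eigenvalues.} Subdividing unit intervals, we find pairwise
 disjoint sets $E_j$ of $n(\delta_j)$ eigenvalues with $\diam E_j\le\varepsilon/4$. Let
 $M_j$ be the matrices from Lemma \ref{lem:cluster}. For each diagonal entry of $M_j$
 choose a normalized eigenvector of $A$, and let $\cK_j$ be their span. Let $\cH_1$ be the
 closed span of the eigenvectors belonging to the last entries. Define $V$ so that $B$
 acts as $M_j$ on $\cK_j$ and $V=0$ on the orthogonal complement of all $\cK_j$. That
 complement lies in $\cH_0$.

 The continuous subspace of $B$ lies in $\cH_0$, so by \eqref{eq:lowerangle} the space
 $\cG^\perp$ is spanned by eigenvectors of $B$. Put
 $\cK=\cK_1\oplus\dots\oplus\cK_{j_0}$. By Lemma \ref{lem:cluster}, an eigenvector $x$ of
 $B$ orthogonal to $\cK$ satisfies $\norm{P^\perp x}^2<\gamma\norm x^2$. Hence, for every
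 $t$, the projection onto $\cK$ maps $\cG^\perp\cap\Ker(B-t)$ injectively into
 $\cK\cap\Ker(B-t)$. Summing over $t$ gives $\dim\cG^\perp\le\dim\cK<\infty$. This
 contradicts $\dim\cG^\perp=\dim\cH_1=\infty$.

 \emph{Case 2: continuous spectrum.} The spectrum $\Sigma$ of the continuous part of $A$
 is a nonempty perfect set. So there are pairwise disjoint open intervals $U_j$ that meet
 $\Sigma$, and sets $E_j\subset\Sigma\cap U_j$ of $n(\delta_j)$ points with
 $\diam E_j\le\varepsilon/4$ and $\spec(M_j)\subset U_j$. For each diagonal entry of $M_j$
 take the spectral subspace of the continuous part for its $\rho_j$-neighbourhood, with
 $\rho_j$ so small that these neighbourhoods are disjoint and lie in $U_j$. These
 subspaces are infinite-dimensional, and we identify each with $\ell^2$. Define $\cK_j$,
 $\cH_1$, and $V$ as in Case 1, with $M_j\otimes I$ in place of $M_j$. Then $B|_{\cK_j}$
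 differs from $M_j\otimes I$ by an operator of norm at most $\rho_j$.

 For sufficiently small $\rho_j$, the continuity of Riesz projections shows that the
 spectrum of $B|_{\cK_j}$ is covered by intervals $\Delta\subset U_j$, one around each
 eigenvalue of $M_j$, with $\norm{P^\perp\EE_B(\Delta)}^2\le3\delta_j$. For $j>j_0$,
 \eqref{eq:lowerangle} forces $\EE_B(\Delta)\cG^\perp=\{0\}$ for all these $\Delta$. Hence
 $\cK_j\subset\cG$. This is impossible, because $\cK_j\cap\cH_1\ne\{0\}$.
\end{proof}

\begin{remark}
 In Case 1 the diameters of the $E_j$ can be chosen summable, and then $V$ is of trace
 class. If $A$ has compact resolvent, a closed densely defined $X$ still exists by Remark
 \ref{rem:lyons}. It is precisely the boundedness that fails.
\end{remark}

\section{Relatively bounded perturbations}\label{sec:rel}

Theorem \ref{thm:select} can also be applied to a function of $B$. For semibounded $A$,
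this allows $V$ to grow like the mean spacing of the eigenvalues.

\begin{theorem}\label{thm:rel}
 Let $A\ge I$ and $0\le p<1$, and suppose that $A^{1-p}$ has bounded spectral density. Let
 $V$ be as in \eqref{eq:B} with $\Dom(V)\supset\Dom(A^p)$ and
 $\norm{Vx}\le b\norm{A^px}$ for some $b>0$. Then $B=A+V$ has a reducing graph subspace,
 and \eqref{eq:Ric} and \eqref{eq:diag} hold.
\end{theorem}

\begin{proof}
 The operator $V$ is symmetric with $A$-bound $0$. So $B$ is self-adjoint on $\Dom(A)$ and
 has compact resolvent. Interpolation between $VA^{-p}$ and its adjoint gives
 \begin{equation}\label{eq:form}
  |\langle Vx,y\rangle|\le b\norm{A^{p/2}x}\norm{A^{p/2}y},\qquad x,y\in\Dom(A).
 \end{equation}
 Choose $\mu$ with $B+\mu\ge A/2$. Let $\alpha_i$ and $\beta_i$ be the increasingly
 ordered eigenvalues of $A$ and $B+\mu$. By \eqref{eq:form} and the minimax principle,
 $\beta_i=\alpha_i+O(\alpha_i^p)$. Hence $\beta_i^{1-p}-\alpha_i^{1-p}$ is bounded, and
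 $(B+\mu)^{1-p}$ has bounded spectral density.

 By the L\"owner--Heinz inequality, $A^p\le2(B+\mu)^p$. Together with \eqref{eq:comm} and
 \eqref{eq:form}, this shows that the matrix
 $\bigl((\beta_i\beta_j)^{-p/2}(\beta_i-\beta_j)P_{ij}\bigr)$, taken in an eigenbasis of
 $B$, has norm at most $2b$. Multiplying it entrywise by $h(\log\beta_i-\log\beta_j)$,
 where
 \[
  h(x)=\frac{\sinh((1-p)x/2)}{\sinh(x/2)},
 \]
 one obtains the matrix $\bigl((\beta_i^{1-p}-\beta_j^{1-p})P_{ij}\bigr)$. The function
 $h$ is positive definite \cite[Chapter 5]{Bha07} with $h(0)\le1$, so this operation does
 not increase the norm. Thus Hypothesis \ref{hyp} holds with
 $\lambda_i=\beta_i^{1-p}/(2b)$ and some $N$. The proof is completed as for Theorem
 \ref{thm:main}.
\end{proof}

\begin{example}
 Let $A_j=1-c_j\,d^2/dx^2$, $c_j>0$, on $L^2(0,1)$ with Dirichlet boundary conditions. Let
 $W=w\,d/dx+W_0$ on $H_0^1(0,1)$, where $w$ is a Lipschitz function and $W_0$ is any
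 bounded operator. Theorem \ref{thm:rel} applies with $p=1/2$. The system can therefore be
 block diagonalized by a graph subspace for all $c_0$, $c_1$, $w$, and $W_0$, although the
 spectra of $A_0$ and $A_1$ interlace.
\end{example}

\section{An example in finite dimensions}\label{sec:example}

Goreinov, Tyrtyshnikov, and Zamarashkin \cite{GTZ97} conjectured that every subspace of
$\R^n$ is a graph of norm at most $\sqrt{n-1}$ over some coordinate subspace. This
suggests the exponent $1/2$ in Theorem \ref{thm:main}. The following example shows that
over $\C$ the exponent must be larger. It has no bearing on the real conjecture, and we
claim no priority for it. Its building block is the standard representation of the
four-point line by sixth roots of unity, cf.\ \cite{Whi97}.

\begin{proposition}\label{prop:lower}
 For $n=2\cdot3^k$, $k\in\N$, there are a Hermitian matrix $B$ and a decomposition
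 $\C^n=\cH_0\oplus\cH_1$ such that every reducing graph subspace satisfies
 $\norm X\ge2^k=(n/2)^{\log_32}$. Since $N_A\le n$, the exponent in Theorem \ref{thm:main}
 cannot be smaller than $\log_32$.
\end{proposition}

\begin{proof}
 Let $\omega=e^{i\pi/3}$ and $L=\{(s,t,s+t,s+\omega t)\mid s,t\in\C\}$. All $2\times2$
 minors of the defining matrix have modulus $1$. Thus, on $L$, each coordinate is a
 combination of any two others with coefficients of modulus $1$.

 Take two complete ternary trees of depth $k$. Call a function $x$ on a subtree admissible
 if its values at each vertex and the three children of that vertex form a vector in $L$.
 Such a function is determined by its values at the leaves. Let $\cH_0\subset\C^n$ consist
 of the leaf values of those admissible functions on both trees that agree at the two
 roots. Let $B$ be diagonal with distinct entries. A reducing graph subspace is then a
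 coordinate subspace $\C^S$. The restriction $x\mapsto x|_S$ is the adjoint of
 $P\colon\C^S\to\cH_0$. Hence it is a bijection $\cH_0\to\C^S$, and
 $\norm{x|_T}\le\norm X\norm{x|_S}$ for $x\in\cH_0$.

 Call a leaf \emph{selected} if it lies in $S$, and any other vertex selected if at least
 two of its children are. By induction on the height $h$ of a vertex $u$, the following
 hold.
 \begin{itemize}
  \item If $u$ is selected, there are a set $F\subset S$ of $2^h$ leaves below $u$ and
   numbers $|\theta_i|=1$ such that $x_u=\sum_{i\in F}\theta_ix_i$ for all admissible $x$.
  \item If $u$ is not selected, there is an admissible $z$ on its subtree with $z_u=1$ that
   has modulus $1$ at $2^h$ leaves in $T$ and vanishes at all other leaves.
 \end{itemize}
 If both roots were selected, $x\mapsto x|_S$ would not be surjective. If neither were, it
 would not be injective. So, say, the first root is selected and the second is not.

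 Choose $x\in\cH_0$ with $x_i=\overline{\theta_i}$ on $F$ and $x=0$ on $S\setminus F$. Then
 $\norm{x|_S}^2=2^k$, and $x$ has the value $2^k$ at the roots. On the second tree,
 $x-2^kz$ vanishes at the root and on $S$. Extended by zero, it belongs to $\cH_0$, so it
 is zero. Hence $\norm{x|_T}^2\ge4^k\cdot2^k$, and $\norm X\ge2^k$.
\end{proof}

\end{document}
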